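\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\calA{\mathscr{A}}
\def\calB{\mathscr{B}}
\def\calH{\mathscr{H}}
\def\calL{\mathscr{L}}
\def\Diff{\mathrm{Diff}}
\def\Int{\mathrm{Int}\,}
\def\vol{\mathrm{vol}}
\def\bC{\overline{C}}
\def\tV{\widetilde{V}}
\def\ve{\varepsilon}

\title[A short proof of Watanabe's theorem]{A short proof of Watanabe's theorem on the rational homotopy groups of $\Diff(S^4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watanabe disproved the 4-dimensional Smale conjecture by showing that Kontsevich's characteristic classes map $\pi_kB\Diff(D^4,\partial)\otimes\Q$ onto the space of trivalent graphs with $2k$ vertices. We give a short proof of this theorem for all $k$. The surgery at a vertex is performed by moving a round ball in an affine hyperplane, which lets us compare the propagator with the ordinary Gauss map. The invariant is then a cup product, and the Milnor--Moore theorem supplies the homotopy classes.
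\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The group $\Diff(S^d)$ is homotopy equivalent to $O_{d+1}\times\Diff(D^d,\partial)$, where the second factor consists of the diffeomorphisms of the disk that are the identity near the boundary. This factor is contractible for $d=2,3$ (\cite{Sm,Hat}). In dimension 4 it has many nontrivial rational homotopy groups, by the following theorem, of which we give a new proof.

\begin{Thm}[Watanabe {\cite[Theorem~1.1]{Wa1}}]\label{thm:main}
Let $k\geq1$, and let $\calA_k$ be the space of trivalent graphs of \S\ref{ss:graphs}. The homomorphism
\[ Z_k:\pi_kB\Diff(D^4,\partial)\otimes\Q\to\calA_k \]
defined by Kontsevich's characteristic classes is surjective.
\end{Thm}

\begin{Rem}
Since $\calA_2\cong\Q$, it follows that $\Diff(S^4)\not\simeq O_5$. Besides textbook topology, our proof uses two results: that Kontsevich's classes are well defined (Theorem~\ref{thm:kon}), and the Milnor--Moore theorem (Theorem~\ref{thm:MM}).
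\end{Rem}

\subsection{Comparison with earlier proofs}

The overall plan is Watanabe's. Adapting the claspers of Goussarov and Habiro (\cite{Gou,Hab}), he places a handlebody at each vertex of a graph, links the handlebodies along the edges, and performs a Borromean surgery in each. This gives a disk bundle over a union of tori. He then computes its invariant and shows that it is bordant to a bundle over a sphere.

In \cite{Wa1} the computation uses parametrized Morse theory. The simplest proof known to us is that of \cite{Wa2}, which uses differential forms and follows the 3-dimensional work of Kuperberg--Thurston and Lescop (\cite{KT,Les}). Its main part is a long construction of a normal form for the propagator. The passage to a sphere is a separate argument, by coherent null-homotopies (\cite[\S4.8]{Wa1}, \cite{Wa3}) or by families of framed links (\cite{BW1}).

We make three changes.
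\begin{enumerate}
\item Each handlebody is a thickening of a subset of an \emph{affine hyperplane}, and the surgery moves a \emph{round ball} in that hyperplane. The derivatives of such motions lie in a convex set of matrices, which gives the framing. The Euclidean Gauss map then gives the propagator for one vertex (Lemma~\ref{lem:one}).
\item The propagator is not put in normal form. We ask only that it be independent of the parameter of a vertex when neither of its two points is in that vertex's handlebody. For several vertices this follows from the case of one vertex and the K\"unneth formula (Lemma~\ref{lem:key}).
\item No bordism to a sphere is constructed. The homology class of the bundle is \emph{primitive} for the diagonal coproduct, and so is rationally spherical. This requires no compatibility among null-homotopies (\S\ref{ss:primitive}).
\end{enumerate}
The argument in (3) does not recover Watanabe's integral bordism, which Theorem~\ref{thm:main} does not need.

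Several other ideas are borrowed. The two types of vertices, the level-preserving picture of the surgery, its relation to Whitehead products, and the use of an unlinked leaf all appear in \cite[\S4]{Wa1}. See also \cite{BW2} for embedded Whitehead products, and \cite{BG} for diffeomorphisms obtained by moving an arc. Localizing the propagator by extending cocycles, and evaluating the invariant by triple products in closed manifolds, are ideas of \cite{KT}. What we need of all these is proved below.

\subsection{Content of the paper}

In \S\ref{s:kon} we recall the invariant and reduce Theorem~\ref{thm:main} to a statement about one graph, Theorem~\ref{thm:graph}. In \S\ref{s:cycles} we construct the bundle and prove that its class is primitive. In \S\ref{s:computation} we compute its invariant.

\subsection{Notations and conventions}

Cohomology has real coefficients. For a closed subset $A$ of a manifold we use \v Cech cohomology, which is the direct limit of the de~Rham cohomology of the neighborhoods of $A$. ``Near $A$'' means on some neighborhood of $A$. We write $X^+$ for the one-point compactification of $X$.

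When a submanifold of $\R^4$ with codimension 2 corners is treated as a manifold with boundary, its corners are straightened in such a way that the inclusion in $\R^4$ stays smooth. For instance, one can use the map $re^{i\theta}\mapsto e^{-1/r}e^{i\theta/2}$ from the half-plane to the quadrant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kontsevich's characteristic class}\label{s:kon}

\subsection{Graphs}\label{ss:graphs}

The $\Q$-vector space $\calA_k$ is generated by the connected trivalent graphs with $2k$ vertices and with ordered edges. There are two relations. A transposition of two edges changes the sign. The three ways of expanding a 4-valent vertex into an edge, which is put first in the order, have sum zero (IHX).

A graph with a multiple edge vanishes by the first relation. A graph with a loop vanishes by IHX at the edge adjacent to the loop, since the other two terms have a double edge. Thus $\calA_k$ is spanned by \emph{simple} graphs, those without loops or multiple edges. In particular $\calA_1=0$. From now on we assume $k\geq2$ and put $N=\{1,\dots,2k\}$.

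\subsection{Framed bundles}

We regard $D^4$ as a large ball in $\R^4$. A \emph{$(D^4,\partial)$-bundle} is a smooth bundle $E\to B$ with fiber $\R^4$ and structure group $\Diff(D^4,\partial)$. A \emph{framing} is a trivialization $\tau:T^vE\to\R^4$ of the vertical tangent bundle that is standard near $\R^4\setminus\Int D^4$. Let $\calB$ be the component of the standard framed disk in the classifying space of framed $(D^4,\partial)$-bundles.

The space of framings of one fiber is homotopy equivalent to $\Omega^4SO_4$, whose homotopy groups are finite. Hence forgetting the framing gives an isomorphism
\begin{equation}\label{eq:forget}
\pi_k\calB\otimes\Q\cong\pi_kB\Diff(D^4,\partial)\otimes\Q.
\end{equation}
Placing two disks side by side makes $\calB$ a homotopy associative $H$-space, so the following theorem applies to it.

\begin{Thm}[Milnor--Moore {\cite[Appendix]{MM}}]\label{thm:MM}
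For a path-connected homotopy associative $H$-space, the image of the rational Hurewicz map consists of the primitive classes, that is, the rational homology classes $z$ whose image under the diagonal is $z\otimes1+1\otimes z$.
\end{Thm}

\subsection{Propagators and the invariant}

Let $C_n(E)\to B$ be the bundle of configurations of $n$ distinct ordered points in the fibers. Let $\bC_n(E)$ be its fiberwise Fulton--MacPherson compactification, in which points may collide or go to infinity. The Gauss map
\[ G(x,y)=\frac{y-x}{|y-x|} \]
extends smoothly to $G:\bC_2(\R^4)\to S^3$.

A framing $\tau$ defines a map $G_\tau$ from the fiberwise boundary of $\bC_2(E)$ to $S^3$. Where the two points collide in the direction $v$, it is $\tau(v)/|\tau(v)|$. Where a point is at infinity, it is given by the same formula as $G$, which involves only the points at infinity. Let $\vol$ be the rotation invariant 3-form on $S^3$ with integral 1; it is invariant under the antipodal map. A \emph{propagator} is a closed 3-form $\omega$ on $\bC_2(E)$ that restricts to $G_\tau^*\vol$ on the fiberwise boundary and is invariant under the exchange of the two points.

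Let $\phi_{ij}:C_{2k}(E)\to C_2(E)$ record the $i$-th and $j$-th points. For a closed oriented $k$-manifold $B$, put
\begin{equation}\label{eq:Z}
Z_k(E)=\frac1{(2k)!}\int_{C_{2k}(E)}\ \sum_\Lambda\ [\Lambda]\bigwedge_{\{i,j\}\in\Lambda}\phi_{ij}^*\omega\quad\in\calA_k\otimes\R.
\end{equation}
Here $\Lambda$ runs over the simple connected trivalent graphs with vertex set $N$, and $\{i,j\}$ runs over the edges of $\Lambda$. The same order of edges is used in $[\Lambda]$ and in the wedge product, so its choice does not matter. The integral converges absolutely, since the integrand extends to $\bC_{2k}(E)$.

\begin{Thm}[Kontsevich \cite{Kon}]\label{thm:kon}
There is a class $\zeta_k\in H^k(\calB;\calA_k\otimes\R)$ with the following property. If $E$ is classified by $f:B\to\calB$, then $Z_k(E)=\langle\zeta_k,f_*[B]\rangle$ for every choice of propagator.
\end{Thm}

An exposition is given in \cite[\S2 and Appendix~E]{Wa2}. The map $Z_k$ of Theorem~\ref{thm:main} is the evaluation of $\zeta_k$ on the group (\ref{eq:forget}). Its values are rational because $\zeta_k$ can also be defined by rational cochains (\cite{Ch}, \cite[\S\S6--7]{LX}). This fact serves only to name the target of $Z_k$. What has to be proved is that the image contains $\calA_k$, and we deduce this from the next theorem.

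\begin{Thm}[Proof in \S\ref{ss:primitive} and \S\ref{ss:evaluation}]\label{thm:graph}
Let $\Gamma$ be a simple connected trivalent graph with vertex set $N$. There is a framed bundle $E_N\to B_N$ over a closed oriented $k$-manifold such that the following hold.
\begin{enumerate}
\item It is classified by a map $f:B_N\to\calB$, and $f_*[B_N]\in H_k(\calB;\Q)$ is primitive.
\item $Z_k(E_N)=\pm[\Gamma]$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:graph}]
By Theorem~\ref{thm:MM}, the class $f_*[B_N]$ comes from an element of $\pi_k\calB\otimes\Q$. By Theorem~\ref{thm:kon}, the value of $Z_k$ on this element is $\pm[\Gamma]$. These values span $\calA_k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cycle associated to a graph}\label{s:cycles}

\subsection{Y-graphs in hyperplanes}\label{ss:Y}

Orient the edges of $\Gamma$ so that each vertex $i$ has $p_i\in\{1,2\}$ incoming edges. To do this, join a new vertex to all the vertices of $\Gamma$, follow an Euler circuit, and delete the new vertex. Since $\Gamma$ has $3k$ edges,
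\begin{equation}\label{eq:dim}
\sum_{i\in N}(p_i-1)=k.
\end{equation}

Choose affine hyperplanes $\Pi_1,\dots,\Pi_{2k}\subset\R^4$ in general position. For each edge $i\to j$, choose a point of the plane $\Pi_i\cap\Pi_j$ that lies on none of the other hyperplanes. In $\Pi_j$ take a small round 3-disk centered at this point. In $\Pi_i$ take a round 2-disk of the same radius whose boundary passes through the point perpendicularly to $\Pi_i\cap\Pi_j$. This circle meets the 3-disk only at its center, and transversally. So the boundaries of the two disks are disjoint and have linking number $\pm1$. We take the radii so small that the disks of different edges are disjoint, and that those of $i\to j$ meet only the hyperplanes $\Pi_i,\Pi_j$.

Number the three disks in $\Pi_i$ as $D_{i,1},D_{i,2},D_{i,3}$, in such a way that the \emph{leaves} $\ell_{i,a}=\partial D_{i,a}$ have dimensions $1,p_i,2$. Join the three leaves by a tripod in $\Pi_i$ that has no other intersection with any of the disks. By general position in $\R^4$, the tripods can be taken disjoint. Let $Y_i$ be the union of the $i$-th tripod and its three leaves. The $Y_i$ are disjoint.

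We now fix $i$ and omit it from the notation. Use Euclidean coordinates $(v,s)\in\Pi\times\R=\R^4$ with origin at the center of $D_3$. Let $J=[-\ve,\ve]$, and let $P$ be a thin regular neighborhood of $Y\cup D_3$ in $\Pi$. Put
\[ W=P\times J,\qquad V=(P\setminus\Int D_3)\times J. \]
Then $V\simeq Y$, and the three leaves form a basis of the reduced homology of $V$. Fix a homotopy equivalence
\[ r:P\to S^1\vee S^p \]
that sends the tripod and a neighborhood of $D_3$ to the base point, and maps $\ell_1,\ell_2$ with degree one onto the two spheres.

We also define $V^a\supset V$ by filling in the $a$-th leaf. Put $V^3=W$. For $a=1,2$, let $P^a$ be a thin regular neighborhood of $P\cup D_a$ in $\Pi$, and put $V^a=(P^a\setminus\Int D_3)\times J$. If the neighborhoods are thin enough and $\ve$ is small, then the $V_i$ are disjoint, and
\begin{equation}\label{eq:disjoint}
V_i^a\cap V_j=\emptyset\quad\text{unless $j$ is an endpoint of the $a$-th edge at $i$.}
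\end{equation}
We take $D^4$ large enough to contain all these sets in its interior.

\subsection{Surgery by moving a ball}\label{ss:surgery}

Let $K=S^{p-1}=\partial D^p$, with base point $*$. For $p=1$, the fundamental class of $K$ is the other point minus $*$.

Let $\calH(P)$ be the space of maps $v\mapsto\lambda v+u$, with $\lambda>0$, that take $D_3$ into $\Int P$. Evaluation at $0$ is a homotopy equivalence $\calH(P)\to\Int P$. So we can choose a smooth map
\[ w:K\times\R\to\calH(P) \]
such that $w(t,s)=\mathrm{id}$ whenever $t$ is near $*$ or $|s|\geq\ve/2$, and such that
\begin{equation}\label{eq:whitehead}
S^p=\frac{K\times J}{(*\times J)\cup(K\times\partial J)}\longrightarrow S^1\vee S^p,\qquad (t,s)\mapsto r(w(t,s)0),
\end{equation}
is based homotopic to the attaching map of the top cell of $S^1\times S^p$. In other words, the center of the moving ball traces the Whitehead product of $\ell_1$ and $\ell_2$, which is their commutator if $p=1$. This trace is null-homologous in $P$. It is null-homotopic in $P^1$ and in $P^2$, because one of the two leaves bounds a disk there.

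Put
\[ X=\R^4\setminus\Int V,\qquad X_0=\R^4\setminus\Int W,\qquad T=D_3\times\R. \]
Then $X=X_0\cup T$, and both $X$ and $X_0$ are connected by Alexander duality. For $t\in K$, define an embedding $e_t$ of a neighborhood of $X$ into $\R^4$ by
\[ e_t=\mathrm{id}\ \text{ near }X_0,\qquad e_t(v,s)=(w(t,s)v,\,s)\ \text{ near }T. \]
The complements of the images form a bundle over $K$,
\[ \tV=\{(t,x)\in K\times\R^4\mid x\notin e_t(\Int X)\}, \]
whose fiber over $*$ is $V$. Let $O\subset\tV$ be the complement of the boundary and of this fiber. It is open in $K\times\R^4$. Near $(K\times\R^4)\setminus O$ we have a fiberwise embedding $q$ into $\R^4$, given by
\[ q(t,e_t(x))=x\ \text{ for $x$ near $X$},\qquad q(t,x)=x\ \text{ for $t$ near $*$}. \]
In particular, $q$ identifies $\tV$ with $K\times V$ near the boundary.

The vertical derivative $d^vq$ takes values in the group $\calL$ of linear maps
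\[ (v,s)\mapsto(\lambda v+su,\,s),\qquad \lambda>0,\ u\in\R^3. \]
This is a convex set of matrices with positive eigenvalues. By a partition of unity, choose a smooth map $\tau:K\times\R^4\to\calL$ equal to $d^vq$ near the complement of $O$. We regard $\tau$ as a framing, and shrink the domain of $q$ so that $q$ carries $\tau$ to the standard framing.

\begin{Def}
For $I\subset N$, put $B_I=\prod_{i\in I}K_i$. The framed bundle $E_I\to B_I$ is obtained from $B_I\times\R^4$ by replacing $B_I\times V_i$ with $\tV_i\times B_{I\setminus i}$ for each $i\in I$. The new piece is glued by $q_i$ and framed by $\tau_i$.
\end{Def}

Thus $E_{\{i\}}$ is $K_i\times\R^4$ with the framing $\tau_i$. We embed $B_I$ in $B_N$ by setting the remaining coordinates equal to $*$, so that $E_I$ is a restriction of $E_N$. By (\ref{eq:dim}), $\dim B_N=k$.

\subsection{Primitiveness}\label{ss:primitive}

\begin{Lem}\label{lem:fill}
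Let $I$ be a nonempty proper subset of $N$. For some $i\in I$, the framed bundle $E_I\to K_i\times B_{I\setminus i}$ extends to a framed bundle over $D^{p_i}\times B_{I\setminus i}$ that is standard near $\R^4\setminus\Int D^4$.
\end{Lem}

\begin{proof}
Since $\Gamma$ is connected, some $i\in I$ has a neighbor outside $I$, say along its $a$-th edge. By (\ref{eq:disjoint}), the other surgeries of $E_I$ take place away from $V^a=V_i^a$. So it suffices to extend over $D^p$ the bundle obtained from $K\times V^a$ by the $i$-th surgery, together with its framing and its trivialization near the boundary.

If $a=3$, this bundle is the product $K\times W$, and we take $D^p\times W$. If $a=1$ or $2$, the null-homotopy in $P^a$ extends $w$ to a smooth map $D^p\times\R\to\calH(P^a)$, equal to the identity for $|s|\geq\ve/2$. The formulas of \S\ref{ss:surgery}, with $P^a$ in place of $P$, then give the extension. In both cases the prescribed values of the framing lie in the convex set $\calL$, so the framing extends too.
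\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph} (1)]
Call a framed fiber \emph{standard} if it is diffeomorphic to $\R^4$, by a map that is the identity near $\R^4\setminus\Int D^4$ and preserves the framing up to relative homotopy. This property is locally constant in a framed bundle. By Lemma~\ref{lem:fill} and induction on $|I|$, all fibers of $E_I$ are standard when $I\neq N$. The set $I=\{i\mid p_i=1\}$ is a proper subset of $N$, and every component of $B_N$ meets $B_I$. Hence all fibers of $E_N$ are standard, and $E_N$ is classified by a map $f:B_N\to\calB$.

Put $z_I=f_*[B_I]$. Then $z_\emptyset=1$, and Lemma~\ref{lem:fill} shows that $z_I=0$ for $I\neq\emptyset,N$. The diagonal sends $[K_i]$ to
\[ [K_i]\otimes[*]+[*]\otimes[K_i], \]
with an additional term $[K_i]\otimes[K_i]$ if $p_i=1$. So it sends $z_N$ to $\sum\pm z_I\otimes z_{I'}$, summed over the pairs with $I\cup I'=N$ and with $p_i=1$ for all $i\in I\cap I'$. The pair $(N,N)$ does not occur, since some $p_i$ equals $2$. Only $z_N\otimes1+1\otimes z_N$ remains.
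\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of the invariant}\label{s:computation}

In \S\ref{ss:triple} and \S\ref{ss:one} we consider a single vertex $i$, and again omit the index.

\subsection{The triple product at a vertex}\label{ss:triple}

Let $S$ be obtained from $\tV$ by collapsing its boundary $K\times\partial V$ onto $\partial V$. Then $S$ is the disjoint union of the closed subset $V$ and the open subset $O$. It is a closed connected oriented manifold of dimension $p+3$. Indeed, a collar $\partial V\times[0,1)$ in $V$ gives a neighborhood $\partial V\times\Int D^p$ of $\partial V$ in $S$, where $z\in\Int D^p$ has $K$-coordinate $z/|z|$ and collar coordinate $|z|^2$. With this smooth structure, $q$ descends to a smooth map into $\R^4$ near $V\subset S$, which restricts to the inclusion on $V$.

\begin{Lem}\label{lem:triple}
Let $\xi_1,\xi_2,\xi_3\in H^*(S)$ have degrees $1,p,2$. Then $\int_S\xi_1\xi_2\xi_3$ depends only on the restrictions of the $\xi_a$ to $V$. It equals $\pm1$ if these restrictions form the basis dual to $\ell_1,\ell_2,\ell_3$.
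\end{Lem}

\begin{proof}
We first construct a map $\rho:\tV\to S^1\times S^p$. Let $D'$ be a ball concentric with $D_3$ and slightly larger. At a point $(t,(v,s))$ with $(v,s)\notin e_t(\Int D'\times J)$, put $\rho=r(v)$. The remaining points are $(t,e_t(v,s))$, where $v$ lies in the shell $D'\setminus\Int D_3$. Give the shell coordinates $(\theta,u)\in\partial D'\times[0,2]$, with $u=0$ on $\partial D'$. For $0\leq u\leq1$, put
\[ \rho=r\bigl(w(t,s)((1-u)\theta)\bigr). \]
At $u=1$ this is the map (\ref{eq:whitehead}), independently of $\theta$. For $1\leq u\leq2$, use a based null-homotopy of (\ref{eq:whitehead}) that first deforms it in $S^1\vee S^p$ to the attaching map and then sweeps once across the top cell.

The map $\rho$ descends to $S$, and on $V$ it is $(v,s)\mapsto r(v)$. Let $\alpha_1,\alpha_2\in H^*(S)$ be the pullbacks of the fundamental cohomology classes of the two factors. Their restrictions to $V$ are the members of the dual basis that correspond to $\ell_1,\ell_2$. Over the open top cell, $\rho$ is a product projection whose fiber is the sphere parametrized by $\theta$. Letting $u$ go to $2$ shows that this sphere is homotopic to $\ell_3$ in $S$. Therefore
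\begin{equation}\label{eq:triple}
\int_S\alpha_1\alpha_2\,\xi=\pm\langle\xi,\ell_3\rangle\qquad\text{for all }\xi\in H^2(S).
\end{equation}

Next, $O$ is a bundle over a point or an interval, with fiber $S^4\setminus e_t(X)^+$. Since $X$ is connected, Alexander duality gives $H_m(O)=0$ for $m\geq3$. So $H^m(S,V)\cong H_{p+3-m}(O)=0$ for $m\leq p$, and $H^m(S)\to H^m(V)$ is injective in these degrees. This proves the first assertion for $p=2$. For $p=1$, it shows that $\xi_1,\xi_2$ are determined by their restrictions and that $\xi_1\xi_2$ is a multiple of $\alpha_1\alpha_2$, so the first assertion follows from (\ref{eq:triple}). In the second assertion, injectivity gives $\xi_1=\alpha_1$ and $\xi_2=\alpha_2$, and (\ref{eq:triple}) applies again.
\end{proof}

\subsection{The propagator for one vertex}\label{ss:one}

We use the following \emph{extension principle}. Let $A$ be a closed subset of a compact manifold with corners $M$, and let $\beta$ be a closed form defined near $A$. If the class of $\beta$ in $H^*(A)$ extends to $M$, then some closed form on $M$ equals $\beta$ near $A$. Indeed, near $A$ we have $\beta=\gamma+d\eta$ with $\gamma$ closed on $M$, and we take $\gamma+d(\chi\eta)$ for a cutoff function $\chi$.

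Let $E=E_{\{i\}}=K\times\R^4$, with the framing $\tau$. Let $A_i\subset\bC_2(E)$ be the closed set of configurations with neither point in $O$. Near $A_i$, the map $q$ induces a map to $\bC_2(\R^4)$, also denoted by $q$. Put $\omega_\emptyset=G^*\vol$ on $\bC_2(\R^4)$.

\begin{Lem}\label{lem:one}
There is a propagator $\omega_{\{i\}}$ for $E$ that equals $q^*\omega_\emptyset$ near $A_i$.
\end{Lem}

\begin{proof}
Put $A=A_i\cup\partial\bC_2(E)$. Since $q$ preserves the framings, $G\circ q$ agrees with $G_\tau$ wherever both are defined. So there is a smooth map $F$ to $S^3$, defined near $A$, that equals $G\circ q$ near $A_i$ and $G_\tau$ on the boundary. (Extend $G_\tau$ to a neighborhood of the boundary, interpolate in $\R^4$, and normalize.) On the other hand, the ordinary Gauss map $G$ is defined on all of $\bC_2(E)=K\times\bC_2(\R^4)$. We shall prove that
\[ \delta=F^*[\vol]-G^*[\vol]\in H^3(A) \]
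is zero. The extension principle then extends $F^*\vol$ to a closed form, and averaging under the exchange of the two points gives $\omega_{\{i\}}$.

Off the boundary and the fiber over $*$, the points of $A$ have the form
\[ (t,e_t(x),e_t(y)),\qquad x,y\in X. \]
There $F$ is the direction of $y-x$, and $G$ is the direction of $e_t(y)-e_t(x)$. Let $A'\subset A$ be the closed subset consisting of the boundary, the fiber over $*$, the points with $x,y\in X_0$, and the points with $x,y\in T$.

\smallskip
\emph{Step 1: $F$ and $G$ are nowhere antipodal on $A'$.}
They are equal over $*$, at infinity, and when $x,y\in X_0$. At a collision in the direction $v$, they are the directions of $\tau v$ and $v$, and $\tau$ has no negative eigenvalue. If $x,y\in T$, then $y-x$ and $e_t(y)-e_t(x)$ have the same last coordinate. When that coordinate is zero, the same map $w(t,s)$ is applied to both points, so the two vectors are positive multiples of each other.

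It follows that $F$ and $G$ are homotopic on $A'$. Hence $\delta$ is the image of a class $\delta'\in H^3_c(A\setminus A')$.

\smallskip
\emph{Step 2: $\delta'=0$.}
Since $X=X_0\cup T$, the space $A\setminus A'$ is the disjoint union of
\[ U=(K\setminus *)\times(D_3\times\Int J)\times(X_0\setminus T), \]
in the coordinates $(t,x,y)$, and of its image under the exchange of $x$ and $y$. By symmetry it suffices to consider $U$. The space $(X_0\setminus T)^+$ is obtained from $X_0^+$ by collapsing two half-cylinders joined at infinity, which form a contractible subcomplex. So the K\"unneth formula gives
\[ H^3_c(U)\cong H^{3-p}(X_0^+). \]

Close up the segment $\{0\}\times J$ to a circle $c\subset X$ by an arc in $X_0$. By general position, every class in $H_{3-p}(X_0^+)$ is represented by a cycle $b$ in $\Int X_0\setminus c$. Then $K\times c\times b$ is a 3-cycle in $A$, and under the above isomorphism the value of $\delta'|_U$ on $b$ is $\pm\langle\delta,K\times c\times b\rangle$.

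On this cycle $F$ is independent of $t$, so it has degree zero. The degree of $G$ is, up to sign, the linking number of $b$ with the $p$-cycle $K\times c\to\R^4\setminus b$, $(t,x)\mapsto e_t(x)$. Only the segment $\{0\}\times J$ moves with $t$. So the class of this $p$-cycle is, up to sign, the image of the Whitehead product under
\[ \pi_p(W)\to H_p(W)\to H_p(\R^4\setminus b), \]
and this is zero. Thus $\delta'=0$.
\end{proof}

\begin{Lem}\label{lem:onto}
The form $\omega_{\{i\}}$ induces a closed form on $S\times(\R^4\setminus V)$, which is exact on each $S\times\{y\}$. Moreover, $H^*(S)\to H^*(V)$ is surjective.
\end{Lem}

\begin{proof}
The configurations $(t,x,e_t(y))$ with $(t,x)\in\tV$ and $y\notin V$ form a copy of $\tV\times(\R^4\setminus V)$. Where $(t,x)$ is near $\tV\setminus O$, the form $\omega_{\{i\}}$ is the pullback of $\omega_\emptyset$ by $q\times\mathrm{id}$. So it descends smoothly to $S\times(\R^4\setminus V)$. The same holds if we let $y$ reach the sphere at infinity, where the restriction to $S\times\{y\}$ vanishes by the boundary condition. As $\R^4\setminus V$ is connected, this restriction is exact for every $y$.

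Integrating the form over a cycle $b$ in $\R^4\setminus V$ gives a cohomology class of $S$. Its restriction to $V$ is given, up to sign, by the linking number with $b$. By Alexander duality, these restrictions exhaust the reduced cohomology of $V$.
\end{proof}

\subsection{Key Lemma}

Let $i\in I\subset N$. We again write $A_i\subset\bC_2(E_I)$ for the closed set of configurations with neither point in $O_i\times B_{I\setminus i}$. Near $A_i$, the map $q_i$ induces a map to $\bC_2(E_{I\setminus i})$, which forgets the $i$-th parameter. These maps respect the boundary maps $G_\tau$ and commute with each other.

\begin{Lem}[Key Lemma]\label{lem:key}
There are propagators $\omega_I$ for the bundles $E_I$, $I\subset N$, such that $\omega_\emptyset=G^*\vol$ and
\begin{equation}\label{eq:local}
\omega_I=q_i^*\omega_{I\setminus i}\quad\text{near $A_i$, for every $i\in I$.}
\end{equation}
\end{Lem}

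\begin{proof}
We use induction on $|I|$. The case $|I|=1$ is Lemma~\ref{lem:one}. Let $|I|\geq2$. Near $A_i\cap A_j$, the forms $q_i^*\omega_{I\setminus i}$ and $q_j^*\omega_{I\setminus j}$ agree, since both are the pullback of $\omega_{I\setminus\{i,j\}}$. So (\ref{eq:local}) defines a closed form near $\bigcup_{i\in I}A_i$. This set contains the boundary, and the form has the required boundary values.

Two points cannot occupy three disjoint sets. So if $|I|\geq3$, the $A_i$ cover $\bC_2(E_I)$, and we are done.

If $I=\{i,j\}$, the complement of $A_i\cup A_j$ is $(O_i\times O_j)\sqcup(O_j\times O_i)$. As in Lemma~\ref{lem:onto}, the form already defined descends to a closed form near the subset
\[ R=(V_i\times S_j)\cup(S_i\times V_j) \]
of $S_i\times S_j$, whose complement is $O_i\times O_j$. By Lemma~\ref{lem:onto}, the map
\[ H^*(S_i\times S_j,R)=H^*(S_i,V_i)\otimes H^*(S_j,V_j)\to H^*(S_i)\otimes H^*(S_j) \]
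is injective. Hence $H^*(S_i\times S_j)\to H^*(R)$ is surjective, and the extension principle extends the form over $O_i\times O_j$. We extend it over $O_j\times O_i$ by symmetry.
\end{proof}

\subsection{Evaluation of the integral}\label{ss:evaluation}

\begin{proof}[Proof of Theorem~\ref{thm:graph} (2)]
We use $\omega_N$ in (\ref{eq:Z}). Divide $C_{2k}(E_N)$ into pieces by recording which points lie in each of the disjoint sets $\tV_i\times B_{N\setminus i}$. Suppose that on some piece the $i$-th set contains no point. Then this piece is the product of $K_i$ with a second factor, and by (\ref{eq:local}) the integrand is pulled back from the second factor. Its integral vanishes, for degree reasons if $K_i=S^1$ and by cancellation if $K_i=S^0$.

On the remaining pieces, each of the $2k$ sets contains exactly one point. There are $(2k)!$ such pieces. They contribute equally, because permuting the points preserves both the integrand and the orientation. The piece in which the $i$-th point lies in the $i$-th set for all $i$ is $\prod_i\tV_i$. There, by (\ref{eq:local}), $\phi_{ij}^*\omega_N$ is the pullback of the form that $\omega_{\{i,j\}}$ induces on $S_i\times S_j$. Let $\Omega_{ij}\in H^3(S_i\times S_j)$ be the class of this form. We obtain
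\begin{equation}\label{eq:cup}
Z_k(E_N)=\pm\sum_\Lambda\ [\Lambda]\int_{S_1\times\cdots\times S_{2k}}\ \prod_{\{i,j\}\in\Lambda}\Omega_{ij}.
\end{equation}

By (\ref{eq:local}) and Lemma~\ref{lem:onto}, $\Omega_{ij}$ vanishes on $S_i\times\{y\}$ for $y\in V_j$, and on $\{x\}\times S_j$ for $x\in V_i$. So it has only components of bidegrees $(1,2)$ and $(2,1)$. Expand the product in (\ref{eq:cup}) by the K\"unneth formula. Each term has three classes on each $S_i$, and it contributes only if their degrees are $1,p_i,2$ in some order. By Lemma~\ref{lem:triple} and multilinearity, we may therefore replace $\Omega_{ij}$ by any class with these bidegrees that has the same restriction to $V_i\times V_j$.

That restriction is $G^*[\vol]$. Its value on a 3-cycle $\ell_{i,a}\times\ell_{j,b}$ is, up to sign, the linking number of the two leaves. By \S\ref{ss:Y}, this is $\pm1$ if the leaves belong to the same edge of $\Gamma$, and $0$ otherwise. By Lemma~\ref{lem:onto}, choose classes $\alpha_{i,1},\alpha_{i,2},\alpha_{i,3}\in H^*(S_i)$ that restrict to the basis dual to the leaves. We may then replace $\Omega_{ij}$ by
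\[
\begin{cases}
\pm\,\alpha_{i,a}\otimes\alpha_{j,b}&\text{if $\{i,j\}$ is an edge of $\Gamma$, with leaves $\ell_{i,a},\ell_{j,b}$,}\\
0&\text{if $\{i,j\}$ is not an edge of $\Gamma$.}
\end{cases}
\]
Thus $\Lambda$ contributes to (\ref{eq:cup}) only if all its edges are edges of $\Gamma$. Both graphs have $3k$ edges, so this means $\Lambda=\Gamma$. In that term every $\alpha_{i,a}$ occurs exactly once, and Lemma~\ref{lem:triple} gives
\[ Z_k(E_N)=\pm[\Gamma]\prod_{i\in N}\int_{S_i}\alpha_{i,1}\alpha_{i,2}\alpha_{i,3}=\pm[\Gamma].\qedhere \]
\end{proof}

\begin{thebibliography}{BW2}

\bibitem[BG]{BG} R.~Budney and D.~Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[BW1]{BW1} B.~Botvinnik and T.~Watanabe, \emph{Families of diffeomorphisms and concordances detected by trivalent graphs}, J. Topol. \textbf{16} (2023); arXiv:2201.11373.

\bibitem[BW2]{BW2} B.~Botvinnik and T.~Watanabe, \emph{Brunnian links and Kontsevich graph complex I}, arXiv:2601.08200.

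\bibitem[Ch]{Ch} X.~Chen, \emph{Kontsevich's characteristic classes as topological invariants of configuration space bundles}, arXiv:2302.03021.

\bibitem[Gou]{Gou} M.~Goussarov, \emph{Finite type invariants and $n$-equivalence of 3-manifolds}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 517--522.

\bibitem[Hab]{Hab} K.~Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.

\bibitem[Hat]{Hat} A.~Hatcher, \emph{A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$}, Ann. of Math. \textbf{117} (1983), 553--607.

\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol.~II (Paris, 1992), Progr. Math. \textbf{120}, Birkh\"auser, 1994, 97--121.

\bibitem[KT]{KT} G.~Kuperberg and D.~Thurston, \emph{Perturbative 3-manifold invariants by cut-and-paste topology}, arXiv:math/9912167.

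\bibitem[Les]{Les} C.~Lescop, \emph{Splitting formulae for the Kontsevich--Kuperberg--Thurston invariant of rational homology 3-spheres}, arXiv:math/0411431.

\bibitem[LX]{LX} J.~Lin and Y.~Xie, \emph{Configuration space integrals and formal smooth structures}, arXiv:2310.14156.

\bibitem[MM]{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Sm]{Sm} S.~Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[Wa1]{Wa1} T.~Watanabe, \emph{Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$}, arXiv:1812.02448.

\bibitem[Wa2]{Wa2} T.~Watanabe, \emph{Addendum to: Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$ (homological interpretation)}, arXiv:2109.01609.

\bibitem[Wa3]{Wa3} T.~Watanabe, \emph{Corrigendum: On Kontsevich's characteristic classes for higher-dimensional sphere bundles II: Higher classes}, J. Topol. \textbf{15} (2022).

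\end{thebibliography}

\end{document}
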